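\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Witt}{\mathrm{W}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Qtr}{\mathbb{Q}^{\mathrm{tr}}}

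\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rec}[thm]{Recollection}

\title[Quadratic Euler characteristics of Calabi--Yau varieties]{Quadratic Euler characteristics of birational Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pajwani and P\'al conjectured that birational Calabi--Yau varieties over a field $k$ have the same quadratic Euler characteristic in the Grothendieck--Witt ring of $k$. We prove this, and its analogue for $K$-equivalent varieties, when (i) $k$ contains the totally real algebraic numbers, or (ii) $k$ contains the quadratic closure of $\Fb_p$ for an odd prime $p$. In particular, it holds over every extension of a real closed or an algebraically closed field of characteristic not two. Case (ii) does not assume resolution of singularities. In the appendix, we prove the conjecture for fourfolds over all fields of characteristic zero.
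\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A smooth projective variety $X$ over a field $k$ has a \emph{quadratic Euler characteristic}
\[
\chi(X/k)\in\GW(k),
\]
also known as its motivic or $\Ab^1$-Euler characteristic. This is a virtual quadratic form over $k$. Its rank is the usual Euler characteristic of $X$, and its signature at a real embedding is the Euler characteristic of the real locus. In quadratic enumerative geometry it takes the place of both.

Batyrev \cite{batyrev} showed that birational Calabi--Yau varieties have equal Betti numbers, and hence equal Euler characteristics. In their work on an arithmetic Yau--Zaslow formula, Pajwani and P\'al needed the quadratic version of this statement. They proved, in characteristic zero, that the two quadratic Euler characteristics have the same rank, signatures and discriminant, and they conjectured that they are equal \cite[\S 7]{pajwani-pal}. Over a field such as $\Cb(t_1,\dots,t_d)$ the gap between these two statements is large. The powers of the fundamental ideal filter the Witt ring with $d+1$ non-zero graded pieces, and the three invariants see only the first two.

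Motivic integration gives an equality of classes in the completed Grothendieck ring $\widehat\Mc_k$. The difficulty is that $\chi$ is not continuous: the powers $\Lb^{-i}$ of the class of the affine line tend to zero, while their Euler characteristics $\langle-1\rangle^i$ are units. For the usual Euler characteristic one passes to the Poincar\'e polynomial, which is continuous. To do the same here, one needs a quadratic form on each cohomology group separately, and Poincar\'e duality supplies one only in the middle degree.

An ample class supplies the missing forms through the Hodge--Riemann relations, but they depend on the class. We observe that they do so only through operators whose eigenvalues are totally positive \emph{algebraic} numbers, however transcendental the field $k$ may be. The dependence therefore disappears when $k$ contains the field $\Qtr$ of totally real algebraic numbers. The resulting forms are invariants of pure motives which are additive in direct sums, and so they extend to all varieties.

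\begin{introtheorem}[Section \ref{sect:betti}]\label{thm:A}
Let $k$ be a field containing $\Qtr$. There are additive maps $q_i\colon K_0(\Var_k)\to\GW(k)$ such that $\sum_i q_it^i$ extends to a homomorphism of abelian groups
\[
\widehat\Mc_k\to\GW(k)((t^{-1})).
\]
If $X$ is smooth and projective, then $q_i(X)$ has rank $b_i(X)$, and
\begin{equation}\label{eq:main}
\chi(X/k)=\sum_j\langle-1\rangle^j q_{2j}(X)-\sum_j q_{2j+1}(X).
\end{equation}
\end{introtheorem}

This settles the conjecture over such fields. In odd characteristic, we reach the same conclusion by lifting $\chi(X/k)$ to rational crystalline cohomology and using slopes in place of cohomological degrees. Let us say that $k$ \emph{has enough constants} if it contains either $\Qtr$ or, for an odd prime $p$, the field $\bigcup_r\Fb_{p^{2^r}}$. Examples include all extensions of $\Rb$, of $\overline\Qb$, and of $\overline\Fb_p$.

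\begin{introtheorem}[Corollary \ref{cor:main}]\label{thm:B}
Let $X$ and $Y$ be smooth projective varieties over a field $k$ of characteristic not two. Suppose that they are birational Calabi--Yau varieties, or that they are $K$-equivalent. If $k$ has enough constants, then
\[
\chi(X/k)=\chi(Y/k)\in\GW(k).
\]
For arbitrary $k$, the equality holds over the compositum of $k$ with a finite extension of its prime field. In characteristic zero, this extension can be taken to be totally real.
\end{introtheorem}

In odd dimensions $\chi(X/k)$ is determined by its rank, and $K$-equivalent surfaces are isomorphic. The first substantial case of the conjecture is thus that of fourfolds. Here we remove the assumption on the constants by keeping track of integral cohomology.

\begin{introtheorem}[Appendix \ref{app:four}]\label{thm:C}
Let $k$ be any field of characteristic zero, and let $X$ and $Y$ be $K$-equivalent smooth projective $n$-folds over $k$. Suppose that they have a common open subvariety whose complements in $X$ and $Y$ have dimension at most $n/2$. Then $\chi(X/k)=\chi(Y/k)$. In particular, the conjecture of Pajwani and P\'al holds over $k$ in dimension at most five.
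\end{introtheorem}

We do not prove the conjecture in full. In characteristic zero, we do not know how to remove the extension of constants from Theorem \ref{thm:B} in even dimensions $n\geq6$ when the exceptional loci are large. Example \ref{ex:brauer} shows that an isomorphism of rational motives cannot suffice for this.

Motivic measures with values in direct-sum Grothendieck groups go back to Gillet and Soul\'e \cite{gillet-soule}, and have been applied to integral cohomology by Ekedahl \cite{ekedahl} and Efimov \cite{efimov}. Arapura and Kang \cite{arapura-kang} used motivic integration to compare the motives of $K$-equivalent varieties. Proposition \ref{prop:measure} is a characteristic-zero form of the technique with which Annala, Satriano and Sundbo \cite[\S\S 3--4]{ass} extend invariants of pure motives to $\widehat\Mc_k$. The appendix of that paper also isolates the contribution of the exceptional surfaces to the middle cohomology of a fourfold, as we do in Lemma \ref{lem:excision}. Reduction to a Sylow $2$-subgroup is a standard device in the theory of trace forms \cite{bayer-serre}.

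\subsection{Declaration of AI use}
The proofs and the text of this paper were produced by an AI system.

\section{Background from quadratic forms and motivic integration}

All fields have characteristic different from two.

\subsection{Quadratic forms}

Here we collect the facts that we need about symmetric bilinear forms. A general reference is \cite{scharlau}.

\begin{rec}[Grothendieck--Witt and Witt rings]
The ring $\GW(k)$ is the group completion of the isometry classes of non-degenerate symmetric bilinear forms over $k$. Its quotient by the hyperbolic plane $\Hb=\langle1,-1\rangle$ is the Witt ring $\Witt(k)$. An element of $\GW(k)$ is determined by its rank and its Witt class. If $I$ is a totally isotropic subspace of a non-degenerate space $V$, then $V$ and $I^\perp/I$ have the same Witt class. The same holds in the Witt group of forms invariant under a group, provided that $I$ is invariant.
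\end{rec}

\begin{rec}[Springer's theorems]\label{rec:springer}\
\begin{enumerate}
\item If $k'/k$ is a union of finite extensions of odd degree, then $\GW(k)\to\GW(k')$ is injective. This applies to the perfect closure of $k$.
\item If $K$ is a discretely valued field with residue field $k$, then there is a homomorphism $\Witt(K)\to\Witt(k)$ that sends the generic fibre of a unimodular lattice to its special fibre.
\end{enumerate}
\end{rec}

Most of our isometries come from the following classical observation.

\begin{lem}\label{lem:sqrt}
Let $b$ and $b'$ be non-degenerate symmetric bilinear forms on a finite-dimensional vector space over a field $K$, and write $b'(x,y)=b(ux,y)$. If $g(u)^2=u$ for some $g\in K[T]$, then $b$ and $b'$ are isometric.
\end{lem}
\begin{proof}
The symmetry of $b'$ says that $u$ is self-adjoint for $b$. Then so is $g(u)$, and $b(g(u)x,g(u)y)=b(ux,y)=b'(x,y)$.
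\end{proof}

\subsection{Quadratic Euler characteristics}

\begin{rec}[The theorem of Levine and Raksit]\label{rec:LR}
For a smooth projective $k$-variety $X$, the element $\chi(X/k)$ is the trace of the identity of $X$ in the stable motivic homotopy category. It commutes with field extensions, and $\chi(\Pb^n/k)=\sum_{i=0}^n\langle-1\rangle^i$.

Suppose that $k$ is perfect and that $X$ has pure dimension $n$. By \cite[Theorem~1.3]{levine-raksit}, the rank of $\chi(X/k)$ is $\sum_{i,j}(-1)^{i+j}\dim H^j(X,\Omega_X^i)$. Its Witt class vanishes if $n$ is odd. If $n=2m$, its Witt class is that of the Serre duality pairing on $H^m(X,\Omega^m_X)$.
\end{rec}

We normalize the trace $\int_X$ on de Rham cohomology so that it computes the degrees of zero-cycles.

\begin{lem}\label{lem:derham}
Let $k$ be perfect and let $X$ be smooth and projective of dimension $n=2m$. The Witt class of $\chi(X/k)$ is that of the form $\int_Xxy$ on $H^n_\dR(X/k)$.
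\end{lem}
\begin{proof}
The differentials of the Hodge--de Rham spectral sequence are derivations, and by Poincar\'e duality none of them hits $E_r^{n,n}$. Starting from Serre duality, it follows by induction on $r$ that $E_r^{i,j}$ is dual to $E_r^{n-i,n-j}$, and that inside $E_r^{m,m}$ the kernel of $d_r$ is the orthogonal of the image of $d_r$. Thus all the spaces $E_r^{m,m}$ have the same Witt class. So does $H^n_\dR(X/k)$, because $E_\infty^{m,m}=F^m/F^{m+1}$ and $F^m=(F^{m+1})^\perp$.

The pairing on $E_1^{m,m}$ is that of Recollection \ref{rec:LR}, up to a sign depending only on $m$. The case of $\Pb^{2m}$ over $\Qb$ shows that this sign is positive.
\end{proof}

\subsection{Motivic integration}

\begin{defn}
A \emph{Calabi--Yau variety} is a geometrically connected smooth projective variety with trivial canonical bundle. Two geometrically connected smooth projective varieties $X$ and $Y$ are \emph{$K$-equivalent} if some smooth variety $Z$ admits proper birational morphisms to both, with $K_{Z/X}=K_{Z/Y}$.
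\end{defn}

In characteristic zero, birational Calabi--Yau varieties are $K$-equivalent. Since the support of $K_{Z/X}$ is the exceptional locus of $Z\to X$, a $K$-equivalence is an isomorphism in codimension one.

\begin{rec}[The completed Grothendieck ring]\label{rec:integration}
Let $\Mc_k=K_0(\Var_k)[\Lb^{-1}]$. Write $\Fc^d$ for its subgroup spanned by the elements $[V]\Lb^{-i}$ with $i\geq d+\dim V$, and set $\widehat\Mc_k=\varprojlim\Mc_k/\Fc^d$.

Suppose that $k$ is perfect, and that $X$ and $Y$ are $K$-equivalent or are birational Calabi--Yau varieties. Then
\[
[X]=[Y]\in\widehat\Mc_k.
\]
In characteristic zero this is due to Kontsevich, see \cite{denef-loeser}. In arbitrary characteristic it is contained in \cite[Theorem~5.6 and Proposition~5.9]{defernex-mere}, which does not use resolution of singularities.
\end{rec}

\section{Pure motives and their quadratic Betti numbers}\label{sect:betti}

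In this section, $k$ has characteristic zero.

\subsection{Additive invariants of pure motives}

Here we explain how to pass from pure motives to the completed Grothendieck ring.

\begin{rec}[Pure motives]
Let $\Pure(k)$ be the additive category of finite direct sums of integral Chow motives $h(X)(j)$, where $X$ is smooth, projective and connected, and $j\in\Zb$. Our convention is cohomological, so that $H^0(h(X)(j))=H^{2j}(X)(j)$. We write $K_0^\oplus$ for the Grothendieck group of an additive category with respect to direct sums.

By Bittner's theorem \cite{bittner}, the group $K_0(\Var_k)$ is generated by smooth projective varieties, subject to $[\emptyset]=0$ and the relations $[\mathrm{Bl}_ZX]+[Z]=[X]+[E]$ for blowups with smooth centre $Z$ and exceptional divisor $E$. The blowup and projective bundle formulas for Chow motives therefore give a homomorphism
\begin{equation}\label{eq:GS}
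\Mc_k\to K_0^\oplus(\Pure(k)),\qquad [X]\Lb^{-j}\mapsto[h(X)(j)].
\end{equation}
\end{rec}

\begin{prop}\label{prop:measure}
Let $a\colon K_0^\oplus(\Pure(k))\to G$ be a homomorphism of abelian groups such that $a(h(X)(j))=0$ whenever $j>\dim X$. Then there is a homomorphism $\widehat\Mc_k\to G((t^{-1}))$ that sends the class of a smooth projective variety $X$ to $\sum_ja(h(X)(j))t^j$.
\end{prop}
\begin{proof}
Regard $a$ as a map on $\Mc_k$ through \eqref{eq:GS}, and send $x$ to $\sum_ja(x\Lb^{-j})t^j$. By resolution of singularities, $\Fc^d$ is spanned by elements $[V]\Lb^{-i}$ with $V$ smooth and projective and $i\geq d+\dim V$. For such an element, the coefficient of $t^j$ vanishes when $j>-d$. Hence the map takes values in $G((t^{-1}))$ and is continuous.
\end{proof}

The hypothesis holds whenever $a(M)$ depends only on a realization $H^0(M)$ or $H^1(M)$. For instance, the proposition applies to Betti numbers.

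\subsection{Hodge--Riemann forms}

Here we construct an invariant $a$ with values in $\GW(k)$.

\begin{defn}
Let $X$ be smooth and projective of pure dimension $n$, and let $\eta\in H^2_\dR(X/k)$ be the class of an ample line bundle. Write the Lefschetz decomposition as
\[
H^{2j}_\dR(X/k)=\bigoplus_{0\leq a\leq\min(j,n-j)}\eta^{j-a}P^{2a},
\]
where $P^{2a}$ is the primitive cohomology. The \emph{Hodge--Riemann form} $Q_\eta$ is the symmetric $k$-bilinear form for which these summands are orthogonal and
\[
Q_\eta(\eta^{j-a}x,\eta^{j-a}y)=(-1)^a\int_Xxy\,\eta^{n-2a}\qquad(x,y\in P^{2a}).
\]
For $M=\bigoplus_rh(X_r)(j_r)$, a \emph{Hodge--Riemann form} on $H^0_\dR(M)$ is an orthogonal sum of such forms, for any choice of ample classes on the $X_r$.
\end{defn}

\begin{rec}[Polarizations]\label{rec:polarization}
Fix an embedding $k\subset\Cb$. The comparison isomorphism
\[
H^{2j}_\dR(X/k)\otimes_k\Cb\cong H^{2j}(X(\Cb),\Qb(j))\otimes_\Qb\Cb
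\]
respects products, cycle classes and traces. It follows that $Q_\eta$ takes rational values on $V=H^{2j}(X(\Cb),\Qb(j))$. The Hodge--Riemann relations say that it is a \emph{polarization} of this Hodge structure of weight zero. That is, $Q_\eta\colon V\otimes V\to\Qb$ is a morphism of Hodge structures, and $Q_\eta(x,Cy)$ is positive definite on $V_\Rb$, where $C$ is the Weil operator.
\end{rec}

The next lemma is the only place in this section where the constants of $k$ matter.

\begin{lem}\label{lem:unique}
Suppose that $\Qtr\subset k$. Let $M,M'\in\Pure(k)$ be isomorphic as motives with rational coefficients. Then any Hodge--Riemann forms on $H^0_\dR(M)$ and on $H^0_\dR(M')$ are isometric over $k$.
\end{lem}
\begin{proof}
All the data are defined over a countable subfield containing $\Qtr$, so we may assume that $k\subset\Cb$. Use the isomorphism to identify the realizations of $M$ and $M'$. We obtain a rational Hodge structure $V$ of weight zero, a $k$-structure $V_\dR$ on $V_\Cb$, and two polarizations $Q$ and $Q'$ of $V$, both of which take values in $k$ on $V_\dR$.

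Write $Q'(x,y)=Q(ux,y)$. The operator $u$ preserves both $V$ and $V_\dR$. It is an endomorphism of Hodge structures, and so commutes with $C$. It is therefore self-adjoint for the inner product $Q(x,Cy)$ on $V_\Rb$, and it is positive because $Q(ux,Cx)=Q'(x,Cx)$. Thus $u$ is diagonalizable with positive real eigenvalues.

The characteristic polynomial of $u$ has rational coefficients, so every eigenvalue $\lambda$ is a totally positive algebraic number. Hence $\sqrt\lambda\in\Qtr$. By Lagrange interpolation there is a polynomial $g\in\Qtr[T]\subset k[T]$ with $g(u)^2=u$, and Lemma \ref{lem:sqrt} applies to $V_\dR$.
\end{proof}

\begin{defn}[Quadratic Betti numbers]
Suppose that $\Qtr\subset k$, and let $X$ be smooth and projective. We let $q_{2j}(X)\in\GW(k)$ be the class of any Hodge--Riemann form on $H^{2j}_\dR(X/k)$. The odd Betti numbers of $X$ are even, and we set $q_{2j+1}(X)=\tfrac12b_{2j+1}(X)\,\Hb$.
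\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:unique}, sending $M$ to the class of a Hodge--Riemann form on $H^0_\dR(M)$ defines a homomorphism $K_0^\oplus(\Pure(k))\to\GW(k)$. So does $M\mapsto\frac12\dim H^1_\dR(M)\cdot\Hb$. Applying Proposition \ref{prop:measure} to these two homomorphisms extends the even and the odd parts of $\sum_iq_it^i$ to $\widehat\Mc_k$.

It remains to prove \eqref{eq:main} when $X$ has pure dimension $n$. The two sides have the same rank. The Witt class of the right hand side is
\[
\sum_{2a\leq n}\ [P^{2a},Q_\eta]\sum_{j=a}^{n-a}(-1)^j.
\]
If $n$ is odd, the inner sums vanish, as required. If $n=2m$, the expression equals $\sum_a(-1)^a[P^{2a},Q_\eta]$. On the other hand, the Lefschetz decomposition of $H^n_\dR(X/k)$ is orthogonal for the cup product, which restricts to $(-1)^aQ_\eta$ on $\eta^{m-a}P^{2a}$. We conclude by Lemma \ref{lem:derham}.
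\end{proof}

\begin{cor}\label{cor:char0}
Suppose that $\Qtr\subset k$. If two smooth projective $k$-varieties have the same class in $\widehat\Mc_k$, or have isomorphic rational Chow motives, then they have the same quadratic Euler characteristic. \qed
\end{cor}

\begin{ex}[Rational motives do not suffice over a general field]\label{ex:brauer}
Let $k=\Qb(a,b)$, where $a$ and $b$ are variables, and consider the \'etale algebras
\[
k(\sqrt a,\sqrt b)\times k\times k\qquad\text{and}\qquad k(\sqrt a)\times k(\sqrt b)\times k(\sqrt{ab}).
\]
Their spectra have isomorphic rational motives, since the two permutation representations of $(\Zb/2)^2$ have the same character. Their quadratic Euler characteristics are their trace forms. As $\langle2,2\rangle\cong\langle1,1\rangle$, the difference has Witt class
\[
\langle1,-2\rangle\otimes\langle1,a\rangle\otimes\langle1,b\rangle.
\]
This form is anisotropic, even over $\Qb((a))((b))$. It is invisible to signatures and to the discriminant, and it becomes hyperbolic once $\sqrt2$ is adjoined.
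\end{ex}

\section{Birational Calabi--Yau varieties over fields with enough constants}

Here we prove Theorem \ref{thm:B}. What is missing is a substitute for Corollary \ref{cor:char0} in positive characteristic. Until Corollary \ref{cor:main}, the field $k$ is perfect of odd characteristic $p$. We write $\Oc_K$ for its ring of Witt vectors and $K=\Oc_K[1/p]$.

We first check that torsion in crystalline cohomology does not affect the Witt class.

\begin{lem}\label{lem:crys}
Let $X$ be smooth and projective of dimension $n=2m$. Then the cup product on $L=H^n_\crys(X/\Oc_K)/\tors$ is unimodular, and $L/pL$ has the same Witt class as $\chi(X/k)$.
\end{lem}
\begin{proof}
Let $J\subset H^n_\dR(X/k)$ be the image of $H^n_\crys(X/\Oc_K)$, and let $I\subset J$ be the image of its torsion submodule. Then $I$ and $J$ are orthogonal. Let $t_i$ be the minimal number of generators of the torsion in degree $i$, and let $b$ be the rank of $L$. The universal coefficient sequence gives
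\[
\dim I=t_n,\qquad\dim J=b+t_n,\qquad\dim H^n_\dR(X/k)=b+t_n+t_{n+1}.
\]
Crystalline Poincar\'e duality gives $t_{n+1}=t_n$. Hence $J=I^\perp$, and $L/pL=I^\perp/I$ is non-degenerate and Witt equivalent to $H^n_\dR(X/k)$. Now apply Lemma \ref{lem:derham}.
\end{proof}

We may therefore work with rational coefficients, where a theory with compact supports is available.

\begin{rec}[Rigid cohomology]\label{rec:rigid}
The category $\Isoc(k)$ of $F$-isocrystals over $k$ is abelian, its objects have finite length, and its morphism spaces are finite-dimensional over $\Qb_p$. Each simple object has a single slope, and the twist $V\mapsto V(-1)$ raises slopes by one.

For a $k$-variety $V$, the rigid cohomology groups with compact support $H^i_{\rig,c}(V/K)$ are objects of $\Isoc(k)$. They fit into a long exact sequence for a closed subvariety and its complement, satisfy the K\"unneth formula, and agree with rational crystalline cohomology when $V$ is smooth and proper \cite{berthelot:finitude,berthelot:kunneth}. Their slopes lie in $[0,\dim V]$, see \cite[Th\'eor\`eme~3.1.2]{chiarellotto-lestum}.
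\end{rec}

\begin{lem}\label{lem:isoc}
If $X$ and $Y$ are smooth and projective, and $[X]=[Y]$ in $\widehat\Mc_k$, then
\[
\sum_i(-1)^i[H^i_\crys(X/\Oc_K)_K]=\sum_i(-1)^i[H^i_\crys(Y/\Oc_K)_K]
\]
in the Grothendieck group of the abelian category $\Isoc(k)$.
\end{lem}
\begin{proof}
The Euler characteristic of $H^*_{\rig,c}$ defines a homomorphism $\Mc_k\to K_0(\Isoc(k))$, under which multiplication by $\Lb$ becomes the twist by $(-1)$. The target is free on the simple objects, and the image of $\Fc^d$ involves only simple objects of slope at most $-d$. The image of $\bigcap_d\Fc^d$ is therefore zero.
\end{proof}

The following is the $p$-adic counterpart of Lemma \ref{lem:unique}. By an \emph{orthogonal $F$-isocrystal} we mean an object $V\in\Isoc(k)$ with a symmetric isomorphism $V\to V^\vee$.

\begin{lem}\label{lem:padic}
Suppose that $k$ has enough constants. If two orthogonal $F$-isocrystals have the same composition factors, with multiplicities, then their underlying forms are Witt equivalent over $K(p^{1/2^r})$ for large $r$.
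\end{lem}
\begin{proof}
Let $V$ be an orthogonal $F$-isocrystal, and let $I$ be a maximal totally isotropic subobject. The radical of any subobject of $I^\perp/I$ is totally isotropic, and hence zero. Thus every subobject has a complement, and $I^\perp/I$ is semisimple. Replacing $V$ by the orthogonal sum of $I^\perp/I$ and the hyperbolic object on the semisimplification of $I$ changes neither its composition factors nor its Witt class.

We are thus reduced to two forms $b$ and $b'=b(u\,\cdot,\cdot)$ on the same $F$-isocrystal. The operator $u$ is an automorphism in $\Isoc(k)$, so it is annihilated by a polynomial $P\in\Qb_p[T]$ with $P(0)\neq0$.

Choose compatible roots $p^{1/2^r}$, and let $F_r\subset\overline\Qb_p$ be generated by $p^{1/2^r}$ over the unramified extension of $\Qb_p$ of degree $2^r$. Every $\alpha\in\overline\Qb_p^\times$ is a square in $F_r(\alpha)$ for large $r$. Indeed, for large $r$ the valuation of $\alpha$ is divisible by two in the value group, so that $\alpha$ is a square times a unit. The residue of this unit lies in a finite field, and becomes a square when $r$ is increased further. As $p$ is odd, Hensel's lemma applies.

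Take $r$ large enough for all the roots of $P$. The unit $T$ is then a square in each residue field of the Artinian ring $F_r[T]/(P)$, and hence in the ring itself. Since $k$ contains $\Fb_{p^{2^r}}$, the field $F_r$ embeds into $K(p^{1/2^r})$ over $\Qb_p$. We conclude by Lemma \ref{lem:sqrt}.
\end{proof}

\begin{thm}\label{thm:charp}
Let $k$ be a perfect field of odd characteristic with enough constants. If $X$ and $Y$ are smooth projective $n$-folds with $[X]=[Y]$ in $\widehat\Mc_k$, then $\chi(X/k)=\chi(Y/k)$.
\end{thm}
\begin{proof}
Hodge, de Rham and rational crystalline cohomology have the same Euler characteristic, so the ranks agree by Lemma \ref{lem:isoc}. This finishes the proof if $n$ is odd.

Let $n=2m$, and consider the orthogonal $F$-isocrystal $V_X=H^n_\crys(X/\Oc_K)_K(m)$, together with its analogue $V_Y$. After twisting by $(m)$, the cohomology groups of degrees $i$ and $2n-i$ are dual to each other. Lemma \ref{lem:isoc} therefore provides objects $C,D\in\Isoc(k)$ with
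\[
[V_X]+[C]+[C^\vee]=[V_Y]+[D]+[D^\vee].
\]
Add the hyperbolic objects on $C$ and $D$ to $V_X$ and $V_Y$, respectively. Lemma \ref{lem:padic} shows that $V_X$ and $V_Y$ are Witt equivalent over some $K'=K(p^{1/2^r})$.

The extension $K'/K$ is totally ramified, so the residue field of $K'$ is still $k$. By Lemma \ref{lem:crys}, the map $\Witt(K')\to\Witt(k)$ of Recollection \ref{rec:springer} sends these two Witt classes to those of $\chi(X/k)$ and $\chi(Y/k)$.
\end{proof}

\begin{cor}\label{cor:main}
Theorem \ref{thm:B} holds.
\end{cor}
\begin{proof}
The hypothesis on $X$ and $Y$ is preserved by field extensions. If $k$ has enough constants, we may replace it by its perfect closure, by Recollection \ref{rec:springer}. Then $[X]=[Y]$ in $\widehat\Mc_k$ by Recollection \ref{rec:integration}, and we apply Corollary \ref{cor:char0} or Theorem \ref{thm:charp}.

For general $k$, this proves the equality over the compositum of $k$ with $\Qtr$ or with $\bigcup_r\Fb_{p^{2^r}}$. An isometry involves only finitely many scalars, so finitely many of the new constants suffice.
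\end{proof}

\appendix

\section{Quadratic Euler characteristics of Calabi--Yau fourfolds}\label{app:four}

This appendix is devoted to Theorem \ref{thm:C}. Its last assertion follows from the first, because a $K$-equivalence is an isomorphism in codimension one, and because in odd dimensions only the rank matters.

The ranks of $\chi(X/k)$ and $\chi(Y/k)$ agree for any $K$-equivalence. We may thus assume that $n=2m$, and we must compare Witt classes. We may also assume that $k$ is finitely generated. Fix an embedding $\overline k\subset\Cb$, and let $G_k$ be the absolute Galois group of $k$.

Write $U=X\setminus T=Y\setminus T'$, where $T$ and $T'$ have dimension at most $m$. By Recollection \ref{rec:springer}, we may pass to an extension of odd degree and assume that $G_k$ permutes the geometric components of $T$ and $T'$ through a finite quotient $\Gamma$ which is a $2$-group.

Consider the rational vector space whose basis consists of the $m$-dimensional components of $T_{\overline k}$, with the intersection form of $X$. Let $\overline A_X$ be its quotient by the radical, and define $\overline A_Y$ in the same way. Set
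\[
\delta=[\overline A_X]-[\overline A_Y]\in\Witt(\Qb\Gamma),
\]
where $\Witt(\Qb\Gamma)$ is the Witt group of rational representations of $\Gamma$ with an invariant non-degenerate symmetric form.

\begin{lem}\label{lem:excision}\
\begin{enumerate}
\item If $\delta=0$, then $\chi(X/k)=\chi(Y/k)$.
\item For every odd prime $p$, any representative of $\delta$ contains a $\Gamma$-stable unimodular $\Zb_p$-lattice after tensoring with $\Qb_p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H$ stand for Betti, de Rham or $p$-adic \'etale cohomology, twisted by $(m)$. The kernel $A_X$ of $H^n(X)\to H^n(U)$ is geometrically spanned by the classes of the $m$-dimensional components of $T$. By Poincar\'e duality, $A_X^\perp$ is the image of $H^n_c(U)$. The subspace $R_X=A_X\cap A_X^\perp$ is the radical of both $A_X$ and $A_X^\perp$, and we have an orthogonal decomposition
\begin{equation}\label{eq:excision}
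R_X^\perp/R_X=(A_X/R_X)\perp(A_X^\perp/R_X).
\end{equation}
The first summand is the realization of $\overline A_X$. The second is the quotient of $H^n_c(U)$ by the radical of its cup product, so it is the same for $X$ and for $Y$. Hence the Witt class $[H^n(X)]-[H^n(Y)]$ is the realization of $\delta$.

In de Rham cohomology, the realization of a representation $A$ is the twist $(A\otimes_\Qb\overline k)^{G_k}$. Twisting induces a homomorphism $\Witt(\Qb\Gamma)\to\Witt(k)$, so (1) follows from Lemma \ref{lem:derham}.

For (2), we use that among orthogonal $p$-adic representations of a group that admit a stable lattice, the existence of a stable \emph{unimodular} lattice depends only on the Witt class \cite[\S 3]{bayer-taelman}. The groups $H^n(X_{\overline k},\Zb_p(m))/\tors$ and $H^n(Y_{\overline k},\Zb_p(m))/\tors$ are such lattices for $G_k$.
\end{proof}

To compute $\delta$, we need a realization that sees both positivity and the Galois action.

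\begin{defn}
Let $\Cc$ be the category of rational Hodge structures $V$ of weight zero, equipped with an action of $G_k$ on $V\otimes\Qb_2$, that admit a $G_k$-invariant polarization. Morphisms are the equivariant morphisms of Hodge structures.

We regard rational representations of $\Gamma$ as objects of $\Cc$ of Hodge type $(0,0)$. They form a full subcategory closed under subquotients. We denote by $N(V)$ the largest subobject of $V$ in this subcategory.
\end{defn}

The category $\Cc$ is semisimple, since one can take orthogonal complements for an invariant polarization. In particular, the additive functor $N$ is exact. For a smooth projective $k$-variety $Z$, the Hodge--Riemann form shows that
\[
V^j(Z)=H^{2j}(Z(\Cb),\Qb(j))
\]
is an object of $\Cc$.

\begin{lem}\label{lem:integral}
For every $j$ and every prime $\ell$, there is an isomorphism $V^j(X)\to V^j(Y)$ in $\Cc$ that identifies the lattices given by cohomology with $\Zb_{(\ell)}$-coefficients.
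\end{lem}
\begin{proof}
Let $\Cc_\ell$ be the additive category of objects of $\Cc$ with a chosen $\Zb_{(\ell)}$-lattice, whose morphisms are required to preserve the lattices. Degree-zero cohomology modulo torsion is an additive functor $\Pure(k)\to\Cc_\ell$. Proposition \ref{prop:measure} and Recollection \ref{rec:integration} show that $V^j(X)$ and $V^j(Y)$ have the same class in $K_0^\oplus(\Cc_\ell)$. That is,
\[
V^j(X)\oplus B\cong V^j(Y)\oplus B
\]
for some $B\in\Cc_\ell$.

Let $M=V^j(X)\oplus V^j(Y)\oplus B$. The ring $\Lambda=\End_{\Cc_\ell}(M)$ is finite over $\Zb_{(\ell)}$, so it is semisimple modulo its Jacobson radical. Finitely generated projective $\Lambda$-modules are determined by their reductions modulo the radical, and therefore satisfy cancellation. The functor $\mathrm{Hom}(M,-)$ embeds the direct summands of $M$ fully faithfully into such modules, so we may cancel $B$.
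\end{proof}

We equip $N_X=N(V^m(X))$ and $N_Y=N(V^m(Y))$ with the cup product.

\begin{lem}\label{lem:N}\
\begin{enumerate}
\item There are $\Gamma$-stable orthogonal decompositions $N_X=N_X^+\perp N_X^-$ and $N_Y=N_Y^+\perp N_Y^-$ into positive and negative definite parts, such that $N_X^\pm\cong N_Y^\pm$ as representations.
\item We have $\delta=[N_X]-[N_Y]$.
\item For every prime $\ell$, there is an isomorphism of representations $f\colon N_X\to N_Y$ such that $\int_Yf(x)f(y)=\int_X(ux)y$ for an operator $u$ whose eigenvalues are units at all primes above $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The Lefschetz decomposition of $V^m(X)$ takes place in $\Cc$. The subspace $N(\eta^{m-a}P^{2a})$ consists of Hodge classes, so the cup product is definite on it, of sign $(-1)^a$. Its class as a representation is $[N(V^a(X))]-[N(V^{a-1}(X))]$, which is the same for $Y$ by Lemma \ref{lem:integral}. This proves (1). In particular, $N_X$ and $N_Y$ are non-degenerate.

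For (2), we use the notation of Lemma \ref{lem:excision} in Betti cohomology. The subspace $A_X$ is contained in $N_X$, and its orthogonal there is $N(A_X^\perp)$. Applying \eqref{eq:excision} inside $N_X$ and using the exactness of $N$, we get
\[
[N_X]=[\overline A_X]+[N(A_X^\perp/R_X)].
\]
The isometry $A_X^\perp/R_X\cong A_Y^\perp/R_Y$ is induced from $H^n_c(U)$, so it respects the Hodge structures and the Galois actions. The last term is therefore the same for $X$ and $Y$.

For (3), take the isomorphism $f\colon V^m(X)\to V^m(Y)$ of Lemma \ref{lem:integral}, and define $u\in\End_\Cc(V^m(X))$ by the stated formula. Both cup products are unimodular on the $\Zb_{(\ell)}$-lattices, so $u$ is an automorphism of the lattice. Now restrict $f$ and $u$ to $N_X$.
\end{proof}

The rest of the argument is arithmetic. It is here that we need $\Gamma$ to be a $2$-group.

\begin{rec}[Rational representations of $2$-groups]\label{rec:2groups}
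Let $S$ be a simple $\Qb\Gamma$-module. By \cite{roquette}, the algebra $D=\End_\Gamma(S)$ is of one of the following types:
\begin{enumerate}
\item a totally real subfield $F$ of a cyclotomic field $\Qb(\zeta_{2^s})$;
\item a CM subfield of $\Qb(\zeta_{2^s})$, with maximal real subfield $F$;
\item a totally definite quaternion algebra over a field $F$ as in (1).
\end{enumerate}
Fix a positive definite invariant form on $S$. Its adjoint involution on $D$ is the identity, complex conjugation, or the canonical involution, respectively. Invariant symmetric forms on $S^r$ correspond to Hermitian forms of rank $r$ over $D$, and positive definite forms correspond to totally positive definite ones.

The fields above are unramified at the odd primes, and $F$ has a single prime above $2$. By a theorem of Weber, $F$ has odd class number and its totally positive units are squares, see \cite{hasse}.
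\end{rec}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemmas \ref{lem:excision}(1) and \ref{lem:N}(2), it suffices to show that $N_X$ and $N_Y$ are equivariantly isometric. Their isotypic decompositions are orthogonal. Fix a simple module $S$, and let $h_X$ and $h_Y$ be the corresponding Hermitian forms over $D$. By Lemma \ref{lem:N}(1), each is the sum of a totally positive and a totally negative definite form, with the same two ranks for $X$ and $Y$.

In case (3), every totally positive element of $F$ is a reduced norm, by the Hasse--Schilling theorem. Diagonalizing the definite parts gives $h_X\cong h_Y$.

In cases (1) and (2), consider the ratio $d=\det h_Y/\det h_X\in F^\times$, which is defined up to factors $x\overline x$ with $x\in D^\times$. It is totally positive. Moreover, $d$ is represented by the $D$-linear determinant of the operator $u$ of Lemma \ref{lem:N}(3) on the multiplicity space of $S$. This determinant is a product of eigenvalues of $u$. Thus, for every prime $\ell$, some representative of $d$ is a unit at all primes above $\ell$.

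In case (2), the extension $D/F$ is unramified at the odd primes, so $d$ is a local norm at all of these and at all real places. By reciprocity it is a local norm at the one remaining prime, and hence it is a global norm. Hermitian forms over $D$ are classified by rank, signatures and determinant modulo norms \cite[Chapter~10]{scharlau}, so $h_X\cong h_Y$.

In case (1), the element $d$ has even valuation at every prime. Since the class number is odd, $d$ is a square times a totally positive unit, and so it is a square. It remains to compare the Hasse invariants.

Let $\pfr$ be a prime of $F$ above an odd prime $p$. As $p$ does not divide the order of $\Gamma$, the factor of $\Zb_p\Gamma$ corresponding to $S$ and $\pfr$ is a matrix ring over the unramified ring $\Oc_{F_\pfr}$, and its involution is adjoint to a unimodular symmetric form. By Lemma \ref{lem:excision}(2), the space $(N_X\perp-N_Y)\otimes\Qb_p$ contains a stable unimodular lattice. Hermitian Morita equivalence then shows that a non-zero scalar multiple of $h_X\perp-h_Y$ contains a unimodular lattice over $F_\pfr$. This form has even rank and, since $d$ is a square, trivial signed discriminant. A unimodular form with these properties over a non-dyadic local field is hyperbolic. Hence $h_X\cong h_Y$ over $F_\pfr$.

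The forms $h_X$ and $h_Y$ thus have the same rank and determinant, and they are isometric at all real places and at all odd primes. By Hilbert reciprocity their Hasse invariants also agree at the prime above $2$. The Hasse--Minkowski theorem gives $h_X\cong h_Y$.
\end{proof}

\begin{rem}
When $T$ has dimension greater than $n/2$, the subspace $A_X$ may contain transcendental classes. Lemma \ref{lem:integral} still holds, but the endomorphism algebras of the simple constituents are no longer governed by Recollection \ref{rec:2groups}. For example, they may contain totally positive units that are not squares. This is where the argument stops short of the full conjecture.
\end{rem}

\end{document}
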